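\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CSD}{\mathsf{CSD}}

\title{Distributed Learning of Halfspaces and Convex Set Disjointness\\ by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties hold labeled examples from a known set of $n$ points in $\R^d$, all consistent with one halfspace. Braverman, Kol, Moran and Saxena proved that $O(d\log d\log n)$ bits of communication suffice to agree on a consistent classifier, and that $\Omega(d\log(n/d))$ bits may be needed. They also decided Convex Set Disjointness with $O(d^2\log d\log n)$ bits.

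We give a shorter and more elementary proof of these bounds. The original protocols use containers for all halfspaces, built from an $\eps$-net and triangulations of dual polytopes. We observe that it is enough to handle half of the halfspaces at a time. For this one only needs a large monochromatic submatrix of a low-rank matrix, which we find by Gaussian elimination, choosing each pivot by averaging. The only outside fact used for the learning protocol is the bound on the number of regions in a hyperplane arrangement.
\end{abstract}

\section{Introduction}

Fix a set $U\subseteq\R^d$ of $n$ points, known to two parties, Alice and Bob. Each of them receives private data supported on $U$, and they wish to separate the data by exchanging few bits. Braverman, Kol, Moran and Saxena~\cite{BKMS} studied two forms of this task.

\subsubsection*{Distributed Learning}
In the first form, the parties hold examples labeled by an unknown halfspace and must agree on a classifier that fits all of them. The main theorem of~\cite{BKMS} places the communication complexity at $\tilde\Theta(d\log n)$. Most of the work lies in the upper bound, which rests on a \emph{container lemma} for halfspaces. That lemma is proved using the $\eps$-net theorem, a bound on the VC dimension of Boolean combinations of halfspaces, an auxiliary polytope in the dual space, and a dual Carath\'eodory theorem obtained by triangulation.

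\paragraph{Our Contribution.}
\emph{We prove the same upper bound, deterministically and for every domain, without any of these tools.} We add one branch to the protocol, after which it needs only large monochromatic rectangles, and we obtain those by row operations. The lower bound follows from a counting argument.

\subsubsection*{Distributed Optimization}
In the second form, the parties hold sets $X,Y\subseteq U$ and must decide whether their convex hulls meet. This is \emph{Convex Set Disjointness}, the dual formulation of two-party LP feasibility.

\paragraph{Our Contribution.}
\emph{We recover both bounds of~\cite{BKMS} for this problem.} The upper bound comes from running the same protocol on the set of halfspaces, so the symmetric Carath\'eodory theorem of~\cite{BKMS} is not needed either.

\subsubsection*{Organization}
Section~\ref{sec:results} states the results, Section~\ref{sec:related} credits earlier work, and Section~\ref{sec:overview} explains the idea. Sections~\ref{sec:rect} and~\ref{sec:cc} contain the full proofs of the communication bounds. The appendix, on which they do not depend, shows that elimination also gives the container lemma.

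\section{Results}\label{sec:results}

We assume $n\ge2$ and read $\log d$ as $\max\{1,\log d\}$. All implied constants are absolute. Randomized protocols must succeed with probability at least $2/3$. The four theorems below are due to~\cite{BKMS}; what we contribute is their proofs.

\subsection{Learning Halfspaces}
Alice and Bob receive samples $S_a,S_b\subseteq U\times\{\pm1\}$. They are promised that some affine function has sign $y$ at $u$ for every $(u,y)\in S_a\cup S_b$. Both must output the same function $f:U\to\{\pm1\}$, with $f(u)=y$ for all these examples.

\begin{theorem}[Upper bound]\label{thm:learnub}
For every $n$-point set $U\subseteq\R^d$, halfspaces over $U$ can be learned deterministically with $O(d\log d\log n)$ bits.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:learnlb}
For all $n>d\ge1$, there is an $n$-point set $U\subseteq\R^d$ over which every randomized learning protocol uses at least $d\log_2(n/d)$ bits.
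\end{theorem}

\subsection{Convex Set Disjointness and LP Feasibility}
Write $\CSD_U$ for the problem of deciding whether $X,Y\subseteq U$ have disjoint convex hulls.

\begin{theorem}[Upper bound]\label{thm:csdub}
For every $n$-point set $U\subseteq\R^d$, the problem $\CSD_U$ has a deterministic protocol with $O(d^2\log d\log n)$ bits.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:csdlb}
For all $n>d\ge2$, there is an $n$-point set $U\subseteq\R^d$ for which every randomized protocol for $\CSD_U$ uses $\Omega(d\log(n/d))$ bits.\footnote{The condition $d\ge2$ is necessary: on the line, $O(\log\log n)$ bits suffice, as noted in~\cite{BKMS}.}
\end{theorem}

\subsection{Geometric Results}
A \emph{monochromatic rectangle} in a real matrix is a submatrix whose entries are all positive or all negative.

\begin{lemma}[Rectangle Lemma]\label{lem:rect}
For every $r\ge2$ there is $\alpha=r^{-O(r)}$ with the following property. Every matrix of rank at most $r$ with no zero entry has a monochromatic rectangle containing at least an $\alpha$ fraction of the rows and at least a quarter of the columns.
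\end{lemma}

The main step in its proof turns a nearly nonnegative matrix into a nonnegative one.

\begin{lemma}[Elimination Lemma]\label{lem:elim}
Let $0<\delta\le1$ and $k\ge0$. Let $M$ be a real matrix of rank at most $r$ with at most $n$ columns, in which every row has at most $k\delta n$ negative entries. Then $M$ has a nonnegative submatrix that keeps at least a $\delta^r$ fraction of the rows and omits at most $r(2k+r)\delta n$ columns.
\end{lemma}

\section{Related Work}\label{sec:related}

Before~\cite{BKMS}, the best bound for learning was $O(d\log^2n)$~\cite{BBFM,DPSV}. Convex Set Disjointness was introduced in~\cite{KLMY}, and distributed linear programming was studied in~\cite{VWW}.

The statement of the Rectangle Lemma is not new. Up to constants, Fox, Pach and Suk~\cite{FPS} derived it from the cutting lemma, and it also follows from the container lemma. The earlier rectangles of Alon et al.~\cite{APPRS} keep only a $2^{-O(r)}$ fraction of the columns, which is too few here. Our pivot is an algebraic form of the ray shooting in bottom-vertex triangulation~\cite{Cla,Mei}, on which~\cite{BKMS} also relies. We pivot on the input matrix itself and follow only the most popular branch, which is why no net or polytope appears. The sampling step in Section~\ref{sec:rectproof} is a version of Dudley's packing argument~\cite{Dud}.

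Building protocols from large rectangles goes back to Nisan and Wigderson~\cite{NW}, and discarding half of the hypotheses is the idea of the halving algorithm~\cite{Lit}. From~\cite{BKMS} we take the step that shrinks the domain, the use of two runs to handle mixed labels, and the encoding of Set Disjointness in Theorem~\ref{thm:csdlb}. A finite dual domain like the one in our proof of Theorem~\ref{thm:csdub} is used in~\cite{HPBFZ}.

Dutta, Ghosh and Moran~\cite{DGM} state a container bound of $(2/\eps)^{O(d)}$, and deduce from it protocols without the factor $\log d$. Proposition~\ref{prop:tight} shows that this container bound cannot hold with an absolute constant in the exponent. We therefore take the bounds of~\cite{BKMS} as our target.

\section{Proofs Overview}\label{sec:overview}

Consider the matrix whose rows are affine functions, one for each halfspace, and whose columns are the points of $U$. It has rank at most $d+1$ and $n^{O(d)}$ rows.

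\paragraph{Half of the rows are enough.}
In each round of the protocol of~\cite{BKMS}, a party names one set from a list of $d^{O(d)}$ containers, and this settles a constant fraction of the points. The difficulty is to make the list serve \emph{every} halfspace. Suppose it serves only half of them. If neither party can use the list, they find this out with two bits, and they learn that the target lies in the other half. This happens only $O(d\log n)$ times, so the extra cost is within the budget. Such a list can be built greedily from monochromatic rectangles.

\paragraph{Finding a rectangle.}
By sampling, a $d^{-O(d)}$ fraction of the rows have almost the same signs. This gives a large submatrix with few negative entries per row, up to a change of sign. Pick a row $c$ and delete its few negative columns. Subtracting a nonnegative multiple of $c$ from another row now only lowers that row, so it suffices to prove nonnegativity after the subtraction. Each row has many pivot columns for which the subtraction creates few new negative entries. Hence one pivot column suits many rows. Pivoting there lowers the rank, and we repeat until the matrix is zero.

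\section{A Rectangle Lemma for Halfspaces}\label{sec:rect}

\subsection{Preliminaries}
We write $w(u)$ for the entry in row $w$ and column $u$. Any $m$ hyperplanes cut $\R^r$ into at most $\sum_{i\le r}\binom mi\le(m+1)^r$ regions~\cite[Section~6.1]{Mat}. Each column of a matrix is a linear functional on its row space, so we get the following.

\begin{fact}\label{fact}
In a matrix of rank at most $r$ with no zero entry, the rows have at most $(m+1)^r$ sign patterns on any $m$ columns.
\end{fact}

\subsection{Proof of the Rectangle Lemma (Lemma~\ref{lem:rect})}\label{sec:rectproof}
Let the matrix have $n$ columns, and set $\delta=1/(8r^2)$ and $m=(2r/\delta)^2$. Call two rows \emph{close} if their signs differ in at most $\delta n$ columns.

Draw two rows and $m$ columns uniformly and independently. By Fact~\ref{fact} and Cauchy--Schwarz, the two rows have the same signs on the drawn columns with probability at least $(m+1)^{-r}$. For two rows that are not close, this probability is at most
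\[
e^{-\delta m}=e^{-2r\sqrt m}\le(m+1)^{-2r}\le\tfrac12(m+1)^{-r},
\]
where we used $\ln(m+1)\le\sqrt m$. So the two drawn rows are close with probability at least $\frac12(m+1)^{-r}$. Hence some row $w_0$ is close to at least this fraction of the rows.

Negating the matrix if necessary, assume that $w_0$ is positive on at least $n/2$ columns. Restrict to these columns and to the rows close to $w_0$. Every row now has at most $\delta n$ negative entries. Lemma~\ref{lem:elim} with $k=1$ gives a nonnegative submatrix that omits at most $r(r+2)\delta n\le n/4$ further columns. It has no zero entry, so it is monochromatic. The lemma follows with $\alpha=\frac12(m+1)^{-r}\delta^r$. \qed

\subsection{Proof of the Elimination Lemma (Lemma~\ref{lem:elim})}\label{sec:elimproof}
We use induction on $r$. If $M$ has no nonzero entry, take $M$ itself. Otherwise fix a nonzero row $c$, and let $P$ be the set of columns where $c$ is positive. We form a matrix $M'$ as follows.

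\paragraph{Case 1: $|P|\le(k+1)\delta n$.}
Delete all columns where $c$ is nonzero.

\paragraph{Case 2: $|P|>(k+1)\delta n$.}
Each row $w$ is nonnegative on more than $\delta n$ columns of $P$. Among those, let it \emph{mark} the $\lceil\delta n\rceil$ columns with the smallest ratios $w(u)/c(u)$, breaking ties arbitrarily. By averaging, some column $v$ is marked by at least a $\delta$ fraction of the rows. Keep these rows, delete the columns where $c$ is negative, and replace each kept row $w$ by
\[
w'=w-\frac{w(v)}{c(v)}\,c .
\]
Then $w'\le w$ on the remaining columns. If $w'(u)<0\le w(u)$ on such a column, then $u\in P$ and $0\le w(u)/c(u)<w(v)/c(v)$. So $u$ is marked by $w$ and differs from $v$. Thus $w$ gains fewer than $\delta n$ negative entries.

\medskip
In both cases we kept at least a $\delta$ fraction of the rows and deleted at most $(2k+1)\delta n$ columns, and each row of $M'$ has at most $(k+1)\delta n$ negative entries. The rows of $M'$ are images of rows of $M$ under a linear map that sends $c$ to zero, so $M'$ has rank at most $r-1$.

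Apply the induction hypothesis to $M'$ with $k+1$ in place of $k$. No entry has increased, so the resulting submatrix is nonnegative in $M$ as well. It keeps at least a $\delta^r$ fraction of the rows of $M$, and the number of omitted columns is at most
\[
(2k+1)\delta n+(r-1)(2k+r+1)\delta n=r(2k+r)\delta n. \tag*{\qed}
\]

\section{Communication Complexity Proofs}\label{sec:cc}

\subsection{Preliminaries}
Among the affine functions that vanish nowhere on $U$, choose one for each sign pattern on $U$, and call the chosen set $W$. The matrix $(w(u))_{w\in W,\,u\in U}$ has rank at most $d+1$ and no zero entry. By Fact~\ref{fact}, $\log|W|=O(d\log n)$.

Call a pair $X,Y\subseteq U$ \emph{separable} if some affine function is positive on $X$ and negative on $Y$. Adding a small constant makes that function nonzero on all of $U$, so it may be taken from $W$.

\subsection{Upper Bounds}

\begin{lemma}\label{lem:sep}
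There is a deterministic protocol with $O(d\log d\log n)$ bits that, given Alice's $X\subseteq U$ and Bob's $Y\subseteq U$, either fails or outputs a set $F$ with $X\subseteq F\subseteq U\setminus Y$. It never fails on a separable pair.
\end{lemma}

\begin{proof}
Take $\alpha$ from the Rectangle Lemma with $r=d+1$. The parties proceed as follows.

\begin{tcolorbox}
\begin{center}\textbf{The separation protocol}\end{center}
Initially all rows $W$ and all columns $U$ are \emph{live}. Repeat while there is a live row and a live column:
\begin{enumerate}
\item[(1)] By a fixed rule, list at most $\lceil1/\alpha\rceil$ monochromatic rectangles of the live submatrix. Each contains at least a quarter of the live columns, and together they cover at least half of the live rows.
\item[(2)] A negative rectangle is \emph{safe} if it has no column in $X$, and a positive one is \emph{safe} if it has no column in $Y$. Alice says whether the list has a safe negative rectangle, and Bob says whether it has a safe positive one.
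\item[(3)] If either says yes, the first to do so sends the index of such a rectangle. Label its columns with its sign and remove them.
\item[(4)] If both say no, remove all rows covered by the list.
\end{enumerate}
If every column is labeled, output the set $F$ of columns labeled $+$. Otherwise fail.
\end{tcolorbox}

\paragraph{The list exists.}
While fewer than half of the live rows are covered, apply the Rectangle Lemma to the uncovered live rows and all live columns. Each application covers at least a further $\alpha/2$ fraction of the live rows, so $\lceil1/\alpha\rceil$ applications suffice.

\paragraph{Correctness.}
No point of $X$ is labeled $-$ and no point of $Y$ is labeled $+$, so any output $F$ is valid. Suppose $w\in W$ is positive on $X$ and negative on $Y$. Then every monochromatic rectangle containing the row $w$ is safe. Hence step~(4) never removes $w$, and the protocol ends with every column labeled.

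\paragraph{Communication Complexity.}
Step~(3) removes at least a quarter of the live columns, so it occurs in $O(\log n)$ rounds. Each such round costs $O(\log(1/\alpha))=O(d\log d)$ bits. Step~(4) removes at least half of the live rows, so it occurs in $O(d\log n)$ rounds. Each such round costs two bits.
\end{proof}

\subsubsection{Learning Halfspaces}
\begin{proof}[Proof of Theorem~\ref{thm:learnub}]
Let $A^+,A^-$ be Alice's positive and negative points, and let $B^+,B^-$ be Bob's. Two runs of Lemma~\ref{lem:sep}, the second with the roles exchanged, give sets $F,G$ with
\[
A^+\subseteq F\subseteq U\setminus B^-,\qquad B^+\subseteq G\subseteq U\setminus A^-.
\]
With $O(d\log n)$ more bits, Alice names some $a\in W$ consistent with her sample, and Bob names some $b\in W$ consistent with his. They output $+1$ exactly on
\[
\bigl(F\cap\{a>0\}\bigr)\cup\bigl(G\cap\{b>0\}\bigr).
\]
The first part contains $A^+$, the second contains $B^+$, and neither meets $A^-$ or $B^-$.
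\end{proof}

\subsubsection{Convex Set Disjointness}
\begin{proof}[Proof of Theorem~\ref{thm:csdub}]
Identify affine functions with their coefficient vectors, so that $W\subseteq\R^{d+1}$. Run Lemma~\ref{lem:sep} on the domain $W$, with inputs
\[
X^*=\{w\in W: w>0\text{ on }X\},\qquad Y^*=\{w\in W:w<0\text{ on }Y\}.
\]
If the hulls of $X$ and $Y$ are disjoint, then $X,Y$ are separable, so $X^*\cap Y^*\ne\emptyset$ and the protocol must fail. If the hulls share a point $z$, then the linear function $w\mapsto w(z)$ is positive on $X^*$ and negative on $Y^*$, so the protocol succeeds. The cost is $O(d\log d\log|W|)=O(d^2\log d\log n)$.
\end{proof}

\subsection{Lower Bounds}
Both bounds use $U=\{(t,t^2,\dots,t^d):t=1,\dots,n\}$. Identify each point with its parameter $t$. The affine functions on $U$ are then the polynomials in $t$ of degree at most $d$.

\begin{proof}[Proof of Theorem~\ref{thm:learnlb}]
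Every labeling of $U$ with at most $d$ sign changes is realized by such a polynomial. There are $2\sum_{i\le d}\binom{n-1}i\ge2\binom nd$ of these labelings. Give Alice one of them in full and give Bob nothing, so that Bob must output that labeling. For some fixing of the random bits he is correct on at least two thirds of the labelings, and his output then depends only on the transcript. So there are at least $\binom nd\ge(n/d)^d$ transcripts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csdlb}]
Let $k=\lfloor d/2\rfloor$ and $\ell=\lfloor\log_2(n/k)\rfloor\ge\log_2(n/d)$. Name $k2^\ell$ of the points by the pairs $(i,z)$ with $i\in[k]$ and $z\subseteq[\ell]$. An instance of Set Disjointness on $k\ell$ elements gives Alice $x_1,\dots,x_k\subseteq[\ell]$ and Bob $y_1,\dots,y_k\subseteq[\ell]$. Put
\[
X=\{(i,x_i):i\in[k]\},\qquad Y=\{(i,z):z\cap y_i\ne\emptyset\}.
\]
If some $x_i$ meets $y_i$, then $X$ meets $Y$. Otherwise $X\cap Y=\emptyset$, and the polynomial $\frac12-\prod_{s\in X}(t-s)^2$ is positive on $X$ and negative on $Y$, so the hulls are disjoint. Randomized Set Disjointness on $k\ell$ elements requires $\Omega(k\ell)$ bits~\cite{KS}, and the theorem follows.
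\end{proof}

\section{Summary and Future Research}
The upper bounds of~\cite{BKMS} follow from one sampling step, one induction on rank, and a protocol that discards either points or hypotheses in each round. We have not improved the bounds. In particular, it would be interesting to know whether $O(d\log n)$ bits suffice for learning. Proposition~\ref{prop:tight} does not rule this out, but it shows that smaller families of containers are not available for the purpose.

\appendix
\section{Halfspace Containers}

A family of \emph{$\eps$-containers} for $U$ is a family of subsets of $U$ that has, for every halfspace $H$, a member $C\supseteq H\cap U$ with $|C\setminus H|\le\eps n$.

\subsection{The Container Lemma by Elimination}

\begin{theorem}[Container Lemma~\cite{BKMS}]
For $0<\eps\le1/2$, every finite $U\subseteq\R^d$ has a family of $(d/\eps)^{O(d)}$ $\eps$-containers.
\end{theorem}

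Here we must keep every row, so we replace averaging by the $\eps$-net theorem, in the following form~\cite{HW,BEHW}. Let $L$ be a space of dimension at most $r$ of real functions on at most $n$ points. The sets $\{f\ge0,\ g\ge0\}$ with $f,g\in L$ have VC dimension $O(r)$. Hence there is a \emph{net} of at most $s=O\bigl((r/\delta)\log(2/\delta)\bigr)$ points that meets every such set of size at least $\delta n$.

\begin{proof}
We first claim that, under the hypotheses of Lemma~\ref{lem:elim}, the rows can be partitioned into at most $s^r$ groups, each nonnegative outside some $r(2k+r)\delta n$ columns. Only Case~2 of the induction changes. Take a net $T\subseteq P$ for the row space restricted to $P$. If $\tau$ is the largest ratio marked by $w$, then $\{u\in P:0\le w(u)\le\tau c(u)\}$ has at least $\delta n$ elements, so it contains some $v\in T$. Pivot $w$ on this $v$. Any column that turns negative has ratio in $[0,\tau)$, and there are fewer than $\delta n$ such columns. Group the rows by $v$ and apply induction to each of the at most $s$ groups. This proves the claim.

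Now let $r=d+1$ and $\delta=\eps/(r+1)^2$. Every halfspace meets $U$ in a set $\{w>0\}$ with $w\in W$. Split $W$ into at most $(s+1)^r$ classes by sign pattern on a net for the affine functions on $U$. In each class fix a row $w_0$, and let $N=\{w_0<0\}$. For any $w$ in the class, the sets $\{w>0>w_0\}$ and $\{w_0>0>w\}$ miss the net, so each has fewer than $\delta n$ points.

Apply the claim with $k=1$ to the negated rows of the class, restricted to $N$. Each resulting group is negative on a set $D\subseteq N$ with $|N\setminus D|\le r(r+2)\delta n$. For $w$ in the group, $C=U\setminus D$ contains $\{w>0\}$. Its other points lie in $N\setminus D$ or in $\{w_0>0>w\}$, so there are at most $(r+1)^2\delta n=\eps n$ of them. In total we used at most $(s+1)^rs^r=(d/\eps)^{O(d)}$ containers.
\end{proof}

\subsection{The Dependence on the Dimension}

\begin{proposition}\label{prop:tight}
For all large $d$, there is a finite $U\subseteq\R^d$ for which every family of $\frac14$-containers has at least $d^{d/5}$ members.
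\end{proposition}

\begin{proof}
Let $\theta=d^{-1/4}$, and let $Z$ be a maximal $\theta$-separated set of nonzero vectors in the unit ball. By comparing volumes, $|Z|\ge d^{d/4}$. Put $H_z=\{x:\langle z,x\rangle>0\}$.

For nonempty $A\subseteq Z$ and a standard Gaussian vector $g$, let $\phi=\max_{z\in A}\langle z,g\rangle$. Sudakov's inequality gives $\mathbb E\phi\ge\kappa\theta\sqrt{\ln|A|}$ for an absolute constant $\kappa>0$. Since $\phi$ is $1$-Lipschitz in $g$, the Gaussian Poincar\'e inequality gives $\operatorname{Var}\phi\le1$ (see~\cite{BLM} for both). If $|A|\ge K:=\exp(9\sqrt d/\kappa^2)$, then $\mathbb E\phi\ge3$. By Chebyshev's inequality, $\bigcup_{z\in A}H_z$ then has Gaussian measure at least $8/9$.

By the law of large numbers, there is a finite $U$ in which each of the finitely many unions of sets $H_z$ has density within $1/20$ of its Gaussian measure. A $\frac14$-container for any $H_z$ has density at most $\frac12+\frac1{20}+\frac14<\frac89-\frac1{20}$. It therefore contains $H_z\cap U$ for fewer than $K$ vectors $z\in Z$. So at least $d^{d/4}/K$ containers are needed, which exceeds $d^{d/5}$ for large $d$.
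\end{proof}

\end{document}
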